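\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\SYT}{\mathsf{SYT}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hook}{hook}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

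\title{Schubert problems, finite group actions,\\ and coloured tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite subgroup of $\PGL(V)$. Imposing Schubert conditions
along whole $\Gamma$-orbits of general flags produces a $\Gamma$-symmetric
Schubert problem on a Grassmannian of $V$, to which Kleiman's transversality
theorem does not apply. We prove an equivariant replacement. Provided that
each partition fits in a square whose side is a fixed fraction of the sides
of the ambient rectangle, we give necessary and sufficient conditions for the
intersection to be finite, and for it to be transverse. The only obstructions
come from the tangent representations at fixed points, and they vanish when
$V$ is a multiple of the regular representation.

Thus every finite group is the symmetry group of transverse Schubert problems.
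We count the solutions fixed by each subgroup, obtaining a hook formula that
extends the ribbon tableau count found by Purbhoo for cyclic groups. We also
obtain bases of invariant tensors permuted by an arbitrary finite group, and
show that the monodromy of these problems is highly transitive on orbits.
\end{abstract}

\section{Introduction}

\subsection{Schubert problems}

Let $V$ be a complex vector space of dimension $n=d+e$, and let
$X:=\Gr(d,V)$, a variety of dimension $N:=de$. Write $\Fl$ for the variety of
complete flags $F=(F_0\subset F_1\subset\dots\subset F_n)$ in $V$. A partition
$\lambda=(\lambda^1\geq\dots\geq\lambda^d\geq 0)$ with $\lambda^1\leq e$
determines a \defn{Schubert variety} of codimension $|\lambda|$,
\[
 \Omega^\lambda(F):=\{x\in X\mid \dim(x\cap F_{e+t-\lambda^t})\geq t
 \text{ for all }t\}\,.
\]
A \defn{Schubert problem} asks for the intersection of Schubert varieties
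whose codimensions add up to $N$. Kleiman's theorem \cite{Kle} says that for
independent general flags the intersection is transverse. This is what allows
one to read Littlewood--Richardson numbers as numbers of solutions. For
instance, $N$ general Schubert divisors meet in $|\SYT(e^d)|$ points, where
$\SYT(e^d)$ is the set of standard Young tableaux on the $d\times e$ rectangle.

Far less is known when the flags depend on one another. The best understood
case is that of flags osculating a rational normal curve. The intersection is
then finite, by Eisenbud and Harris \cite{EH}, and it is transverse when the
points of osculation lie on a circle, by Mukhin, Tarasov and Varchenko
\cite{MTV}. For Schubert divisors, these intersections are the fibres of the
Wronski map.

\subsection{Finite group actions}

Let $\Gamma\subset\PGL(V)$ be a finite group of order $r\geq 2$, and let
$\lambda_1,\dots,\lambda_\ell$ be partitions with
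$r(|\lambda_1|+\dots+|\lambda_\ell|)=N$. For flags $F^1,\dots,F^\ell$ we
consider the $\Gamma$-invariant scheme
\begin{equation}
\label{eqn:Z}
 Z:=\bigcap_{i=1}^\ell\ \bigcap_{\gamma\in\Gamma}
 \Omega^{\lambda_i}(\gamma F^i)\,.
\end{equation}
We ask whether $Z$ is finite and reduced when $F^1,\dots,F^\ell$ are general,
and if it is, how $\Gamma$ acts on it.

Purbhoo \cite{Pur} studied this action for cyclic and dihedral groups, using
osculating flags and Schubert divisors. He proved that the solutions fixed by
a cyclic group of order $r$ are counted by standard $r$-ribbon tableaux. He
also identified the cyclic action with a power of promotion on $\SYT(e^d)$,
and so gave a geometric proof of Rhoades' cyclic sieving theorem \cite{Rho}.
He raised the problem of counting fixed points for other Schubert conditions.

A group that preserves a rational normal curve lies in $\PGL_2(\CC)$, so
osculating flags cannot reach most finite groups. For arbitrary finite groups,
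Brazelton \cite{Bra} has proved an equivariant principle of conservation of
number, and Galois groups of symmetric enumerative problems are studied in
\cite{BLR}. To pass from a conserved class to an actual $\Gamma$-set of simple
solutions, one needs a symmetric instance that is transverse. Such an instance
need not exist, and there are two evident reasons for this.

The first is that a subgroup $H\subset\Gamma$ may fix too much of $X$. On the
fixed locus $X^H$, the conditions in \eqref{eqn:Z} coincide in groups of $|H|$,
and the remaining ones have total codimension $N/|H|$. We call $\Gamma$
\defn{balanced} if
\[
 \dim X^H\leq N/|H|\qquad\text{for every subgroup }H\subset\Gamma\,,
\]
and we call a component of $X^H$ \defn{full} if its dimension equals $N/|H|$.

The second is that at a transverse solution $x\in X^H$, the tangent space
$T_xX$ is the direct sum of the normal spaces to the Schubert varieties, and
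$H$ permutes these freely. We call a component of $X^H$ \defn{free} if $T_xX$
is a free $\CC H$-module at one, hence each, of its points. A free component
is full.

The main result of this paper is that, in a wide range, there are no other
obstructions.

\subsection{Coloured tableaux}
\label{sec:tableaux}

Let $H\subset\Gamma$ have order $h$. Decompose
$V=\bigoplus_\rho\rho\otimes V_\rho$ into isotypic parts for the preimage of
$H$ in $\SL(V)$. The components of $X^H$ are the products
\begin{equation}
\label{eqn:component}
 Y=\prod_\rho\Gr(d_\rho,V_\rho)\,,\qquad \sum_\rho d_\rho\dim\rho=d\,.
\end{equation}
Let $\square_\rho$ be the rectangle with $d_\rho$ rows and
$\dim V_\rho-d_\rho$ columns. A \defn{coloured tableau} of shape $Y$ is a
filling of these rectangles by $1,\dots,\dim Y$, each used once and increasing
along rows and columns, in which every entry of $\square_\rho$ is given one of
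$\dim\rho$ colours. By the hook length formula, their number is
\begin{equation}
\label{eqn:hook}
 (\dim Y)!\ \prod_\rho\ \prod_{\alpha\in\square_\rho}
 \frac{\dim\rho}{\hook(\alpha)}\,.
\end{equation}
When $H$ is cyclic there is only one colour, and tuples of tableaux of this
kind encode ribbon tableaux through the quotient construction of Stanton and
White \cite{SW}.

For general Schubert conditions we use Schur functions. Take an alphabet
$\mathbf z_\rho$ for each $\rho$, and let $\mathbf z$ consist of $\dim\rho$
copies of each $\mathbf z_\rho$. If $Y$ is full, let $c(Y)$ be the coefficient
of $\prod_\rho s_{\square_\rho}(\mathbf z_\rho)$ when
\[
 \prod_{i=1}^\ell s_{\lambda_i}(\mathbf z)^{r/h}
\]
is expanded in products of Schur functions of the alphabets $\mathbf z_\rho$.
This is a sum of products of Littlewood--Richardson coefficients. If every
$\lambda_i$ is a single box, Pieri's rule shows that it equals
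\eqref{eqn:hook}.

\subsection{Statements of results}

In all of our theorems we assume that there is an integer $a\geq1$ such that
\begin{equation}
\label{eqn:range}
 \text{each $\lambda_i$ fits in an $a\times a$ square,}\quad\text{and}\quad
 \min(d,e)\geq 200\,r^5a\,.
\end{equation}
The partitions may therefore grow in proportion to the Grassmannian, while the
number $\ell$ of orbits stays bounded.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be any finite subgroup of $\PGL(V)$. Assume \eqref{eqn:range},
and let $F^1,\dots,F^\ell$ be general.
\begin{enumerate}
\item[(i)] $Z$ is finite if and only if $\Gamma$ is balanced.
\item[(ii)] Suppose $\Gamma$ is balanced, and let $x\in Z$ have stabilizer
$H$. Then $x$ lies in the open cell of each Schubert variety in \eqref{eqn:Z},
and on a full component $Y$ of $X^H$. It is a reduced point of $Z\cap Y$, and
it is a reduced point of $Z$ if and only if $Y$ is free.
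\item[(iii)] $Z$ is finite and reduced if and only if $\Gamma$ is balanced
and, for every subgroup $H$, every full component of $X^H$ is free.
\end{enumerate}
\end{theorem}

A finite $\Gamma$-set is determined up to isomorphism by the numbers of points
fixed by the subgroups of $\Gamma$. The next theorem therefore describes the
action completely.

\begin{theorem}
\label{thm:count}
In the setting of Theorem~\ref{thm:main}, suppose that $Z$ is finite and
reduced. Then for every subgroup $H\subset\Gamma$ we have
$|Z^H|=\sum_Y c(Y)$, where $Y$ runs over the full components of $X^H$.
\end{theorem}

The criterion of Theorem~\ref{thm:main}(iii) can be met by every abstract
finite group.

\begin{theorem}
\label{thm:traceless}
Assume \eqref{eqn:range}, and suppose that every non-identity element of
$\Gamma$ has trace zero on $V$. (This holds, for example, if $V$ is a free
$\CC\Gamma$-module.) Then $Z$ is finite and reduced for general flags.
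\end{theorem}

For Schubert divisors this gives the counterpart, for all finite groups, of
the count in \cite{Pur}.

\begin{theorem}
\label{thm:tableaux}
Let $\Gamma$ be any group of order $r\geq2$, let $d,e\geq200\,r^5$ be
multiples of $r$, and let $V$ be a free $\CC\Gamma$-module. Then $N/r$ general
$\Gamma$-orbits of Schubert divisors meet in a set $Z$ of $|\SYT(e^d)|$
distinct points. For every subgroup $H$ of order $h$,
\[
 |Z^H|=(N/h)!\ \prod_{\rho}\ \prod_{\alpha\in\square_\rho}
 \frac{\dim\rho}{\hook(\alpha)}\,,
\]
where $\rho$ runs over the irreducible representations of $H$, and
$\square_\rho$ has $\frac dh\dim\rho$ rows and $\frac eh\dim\rho$ columns.
\end{theorem}

This number is the dimension of the irreducible representation of the wreath
product $H\wr S_{N/h}$ indexed by $(\square_\rho)_\rho$; see
\cite[Chapter~4]{JK}. If $H$ is cyclic, it is the number of standard
$h$-ribbon tableaux of shape $e^d$. By \cite{Pur,Rho}, that is also the number
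of tableaux fixed by the $(N/h)$th power of promotion. So $\Gamma$ acts on a
set in bijection with $\SYT(e^d)$, in such a way that each element of order
$h$ has the cycle type of that power of promotion.

Cyclic sieving for promotion reflects the existence of a basis of invariant
tensors that is preserved, up to sign, by rotation of the tensor factors
\cite{FK,Rho,Wes}. We obtain such bases for all finite groups. Let $E$ be a
vector space of dimension $d$, let $L_\lambda$ be the Schur module of shape
$\lambda$ on $E^*$, and put
\[
 W:=\Big(\bigotimes_{i=1}^\ell\ \bigotimes_{\gamma\in\Gamma}
 L_{\lambda_i}\Big)^{\SL(E)}\,.
\]
The group $\Gamma$ acts on $W$ by permuting the factors.

\begin{theorem}
\label{thm:basis}
In the setting of Theorem~\ref{thm:count}, $W$ has a basis
$\{\theta_x\}_{x\in Z}$ with $\gamma\theta_x\in\CC\,\theta_{\gamma x}$ for all
$\gamma\in\Gamma$. If $V$ is a free $\CC\Gamma$-module and $r$ divides $e$,
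the basis can be scaled so that $\gamma\theta_x=\theta_{\gamma x}$.
\end{theorem}

Finally, we consider the monodromy group of $Z$ as $F^1,\dots,F^\ell$ vary. It
commutes with $\Gamma$, and it preserves the \defn{type} $(H,Y)$ of a point,
which consists of its stabilizer $H$ and the component $Y$ of $X^H$ containing
it.

\begin{theorem}
\label{thm:monodromy}
In the setting of Theorem~\ref{thm:count}, suppose that
$\min(d,e)\geq200(qr)^5a$. Then the monodromy group is transitive on
$q$-tuples of points of $Z$ that have prescribed types and lie in distinct
$\Gamma$-orbits. If $q\geq6$, it acts on the set of orbits of each type as the
alternating or symmetric group.
\end{theorem}

\begin{remark}
Some hypothesis like \eqref{eqn:range} is needed:
Example~\ref{ex:klein} shows that Theorem~\ref{thm:traceless} fails for
unrestricted partitions, even on arbitrarily large Grassmannians. We have not
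tried to optimize the factor $200\,r^5$. Our results do not contain those of
\cite{Pur}, which hold in all dimensions and concern osculating flags. We also
prove nothing about reality of the solutions, and we do not give a
combinatorial rule for the action of $\Gamma$ on individual tableaux.
\end{remark}

\subsection{Outline}

A point $x$ lies in $Z$ when each flag $F^i$ is in special position with
respect to all the translates of $x$. In Section~\ref{sec:flags} we estimate
the codimension of such a condition on a flag. Subspaces that are far apart
impose independent conditions, while two nearby subspaces impose more than one
does, by an amount proportional to their distance. The first statement is in
the spirit of the principle that forms of high rank define complete
intersections \cite{Bir}. Section~\ref{sec:tangent} contains the corresponding
estimates for tangent vectors. It relies on the tangent space approach to
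Schubert calculus, as in \cite{Bel-Horn}.

In Section~\ref{sec:fixed} we show that the solutions are far apart, and prove
Theorems~\ref{thm:main} and~\ref{thm:traceless}. There we exclude one
irreducible representation at a time from the tangent space of $Z$; a similar
isotypic analysis is used for equivariant elliptic operators in \cite{DW,Wen}.
Section~\ref{sec:action} contains the proofs of the remaining theorems.

\section{Several subspaces and one flag}
\label{sec:flags}

For the rest of the paper we fix an integer $R\geq r$ with
$\min(d,e)\geq200R^5a$. One may take $R=r$, except in the proof of
Theorem~\ref{thm:monodromy}. Note that
\begin{equation}
\label{eqn:room}
 N\geq100R^5a\,n\qquad\text{and}\qquad
 |\lambda_1|+\dots+|\lambda_\ell|\geq N/R\,.
\end{equation}
The letter $\lambda$ always denotes a partition that fits in an $a\times a$
square, identified with its diagram $\{(t,c)\mid 1\leq c\leq\lambda^t\}$. We
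write $[k]:=\{1,\dots,k\}$, and give the empty set infinite codimension.

\subsection{Local conditions}

For $x,x'\in X$, put $\dist(x,x'):=\dim (x+x')/x$. Let
\[
 \Sigma^\lambda(x):=\{F\in\Fl\mid x\in\Omega^\lambda(F)\}\,,
\]
which has codimension $|\lambda|$ in $\Fl$. The \defn{nullity} of a list of
vectors is the dimension of its space of linear relations.

\begin{lemma}
\label{lem:linear}
Let $w_1,\dots,w_p\in V$ have nullity $\nu$, and let
$0\leq q_1,\dots,q_p\leq d+a$. The set of flags with $w_m\in F_{n-q_m}$ for
all $m$ has codimension at least $\sum_m q_m-\nu(d+a)$. If $\nu=0$ and
$p\leq e-a$, its codimension is exactly $\sum_m q_m$.
\end{lemma}

\begin{proof}
Describe a flag by a basis $\phi_1,\dots,\phi_n$ of $V^*$, where $F_{n-k}$ is
the common kernel of $\phi_1,\dots,\phi_k$. The conditions say that $\phi_k$
annihilates $\{w_m\mid q_m\geq k\}$, for $k\in[d+a]$. These are linear
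equations, and for each $k$ at most $\nu$ of them are redundant. If
$p\leq e-a$, a solution exists, since $F_{e-a}$ can contain every $w_m$.
\end{proof}

A \defn{local condition} at a subspace $A\subset V$ is specified by an integer
$p\leq2a$, integers $0\leq q_1,\dots,q_p\leq d+a$, and an irreducible
subvariety of $(V/A)^p$. Let $\calV\subset V^p$ be the set of linearly
independent tuples whose image lies in this subvariety; we assume that it is
non-empty. Put
\[
 \widetilde S:=\{(w,F)\in\calV\times\Fl\mid w_m\in F_{n-q_m}
 \text{ for all }m\}\,.
\]
We identify the local condition with the image $S$ of $\widetilde S$ in $\Fl$,
and call $w$ a \defn{witness} for $F$ if $(w,F)\in\widetilde S$.

The set $\calV$ is irreducible. So is $\widetilde S$, because in terms of the
bases $\phi$ it becomes an open subset of a vector bundle over $\calV$. Hence
every non-empty fibre of $\widetilde S\to S$ has dimension at least
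$f:=\dim\widetilde S-\dim S$, and by Lemma~\ref{lem:linear},
\begin{equation}
\label{eqn:codimS}
 \codim S=\sum_m q_m-\dim\calV+f\,.
\end{equation}
For example, $\Sigma^\lambda(x)$ is a local condition at $x$. Its witnesses
are the independent tuples $v_1,\dots,v_a\in x$ with
$v_t\in F_{e+t-\lambda^t}$, so that $q_t=d+\lambda^t-t$.

\begin{lemma}
\label{lem:pairlocal}
For $x,x'\in X$, the set $\Sigma^\lambda(x)\cap\Sigma^\lambda(x')$ is a finite
union of local conditions at $x\cap x'$.
\end{lemma}

\begin{proof}
We claim that $F$ lies in this set if and only if there are $p\leq2a$,
integers $0\leq q_m\leq d+a$, and independent vectors $w_m\in F_{n-q_m}$,
$m\in[p]$, with the following property: for each $t\in[a]$, the span of
$\{w_m\mid q_m\geq d+\lambda^t-t\}$ meets both $x$ and $x'$ in dimension at
least $t$. Such vectors clearly place $F$ in the set. Conversely, take the
span of a witness for $x$ and a witness for $x'$, choose a basis $w$ of it
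adapted to $F$, and take each $q_m$ as large as is allowed.

For independent vectors, the property depends only on their images in $V/x$
and $V/x'$. It therefore defines a closed subset of $(V/(x\cap x'))^p$, which
we decompose into irreducible components.
\end{proof}

\subsection{Distant subspaces}

\begin{proposition}
\label{prop:far}
Let $s\leq R$ and $j\geq0$. Let $A_1,\dots,A_s\subset V$ be subspaces of
dimension at least $d-j$, such that
\[
 \dim(A_i+A_k)/A_k\geq R(j+3Ra)\qquad\text{for all }i\neq k\,,
\]
and let $S_i$ be a local condition at $A_i$. Then
\[
 \codim(S_1\cap\dots\cap S_s)\geq\codim S_1+\dots+\codim S_s\,.
\]
The inequality is strict for the subset consisting of the flags whose $s$
witnesses cannot be chosen jointly linearly independent.
\end{proposition}

\begin{proof}
Write $p_i,\calV_i,f_i$ for the data attached to $S_i$. A point of
$\prod_i\calV_i$ is a linear map $w:\bigoplus_i\CC^{p_i}\to V$ that is
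injective on each summand. We first show that the points of nullity $\nu$ have
codimension at least $\nu(d+Ra)$.

Fix a possible kernel $K$, of dimension $\nu>0$. Let $K_i\subset K^*$ be the
image of $(\CC^{p_i})^*$. Since $K$ meets no summand, any $s-1$ of the spaces
$K_i$ span $K^*$. Fix the image of the $i$th tuple modulo $A_i$, for every
$i$. The restriction $w|_K\in V\otimes K^*$ is then an affine function of the
remaining parameters, and its linear part has image
\[
 \Lambda:=\sum_i A_i\otimes K_i\,.
\]
We may assume that $\dim K_1\geq\nu/R$. Choose a basis
$\beta_1,\dots,\beta_\nu$ of $K^*$ with $\beta_m\in K_{k(m)}$ and
$k(m)\neq1$. Then $\Lambda$ contains $\bigoplus_m A_{k(m)}\otimes\beta_m$,
which has dimension at least $\nu(d-j)$. Modulo this subspace, consider the map
\[
 A_1\otimes K_1\longrightarrow\bigoplus_m (V/A_{k(m)})\otimes\beta_m\,.
\]
Take a basis of $K_1$ in reduced echelon form with respect to the $\beta_m$,
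and project to the pivot positions. The result is a direct sum of $\dim K_1$
natural maps $A_1\to V/A_{k(m)}$. Therefore
\[
 \dim\Lambda\geq\nu(d-j)+\frac\nu R\cdot R(j+3Ra)=\nu(d+3Ra)\,.
\]
Since $K$ varies in a Grassmannian of dimension at most $2Ra\nu$, the claim
follows.

Now consider the fibre product of the $\widetilde S_i$ over $\Fl$. By the
claim, Lemma~\ref{lem:linear} and \eqref{eqn:codimS}, its part of nullity
$\nu$ has dimension at most
\[
 \dim\Fl-\sum_i\codim S_i+\sum_i f_i-\nu(R-1)a\,.
\]
Every non-empty fibre over $\Fl$ has dimension at least $\sum_i f_i$. As
$R\geq2$, both assertions follow.
\end{proof}

\subsection{Nearby subspaces}

For a finite set $I$ of positive integers, let $\|I\|$ be the number of pairs
of positive integers $t<t'$ with $t\notin I$ and $t'\in I$. Let $u$ be the
side of the largest square contained in $\lambda$, and put
\[
 g_\lambda(j):=\frac{\min(j,a)}{8a}\,|\lambda|\,.
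\]

\begin{lemma}
\label{lem:diagram}
Let $I$ and $J$ be sets of $j\geq1$ positive integers.
\begin{enumerate}
\item[(i)] If $j\geq u$, then
$\|I\|+\|J\|+|\lambda\cap(I\times J)|\geq g_\lambda(j)$.
\item[(ii)] If $j<u$ and $|I\cap[u]|+|J\cap[u]|\leq j$, then
$\|I\|+\|J\|\geq g_\lambda(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k=\lceil j/2\rceil$. An element of $[k]\setminus I$ is smaller than
at least $j-k+1\geq k$ elements of $I$. Thus $\|I\|$ is at least the number of
boxes of $[k]^2$ in rows outside $I$, and similarly for $J$. The left side is
therefore at least
\[
 |\lambda\cap[k]^2|\geq\tfrac14|\lambda\cap[2k]^2|
 \geq\tfrac14|\lambda\cap[j]^2|\,.
\]
Since $j\geq u$, half of the boxes of $\lambda$ lie in the first $j$ rows, or
half lie in the first $j$ columns. Cutting these rows, or columns, down to
length $j$ retains at least a fraction $\min(j,a)/a$ of their boxes.

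(ii) We may assume that $\alpha:=|I\cap[u]|\leq j/2$. Then
$\|I\|\geq(u-\alpha)(j-\alpha)\geq uj/4$, whereas $|\lambda|\leq2ua$.
\end{proof}

We will apply this both to pairs of subspaces and to tangent vectors. Let
$x\in X$ and $y=V/x$, so that $T_xX=\Hom(x,y)$. Given complete flags
$x_\bullet$ in $x$ and $y_\bullet$ in $y$, put
\begin{equation}
\label{eqn:tangent}
 T_\lambda(x_\bullet,y_\bullet):=\{T\in\Hom(x,y)\mid
 T(x_t)\subset y_{e-\lambda^t}\text{ for all }t\}\,.
\end{equation}
If $x$ lies in the open cell of $\Omega^\lambda(F)$, and $x_\bullet,y_\bullet$
are the flags induced by $F$, then \eqref{eqn:tangent} is the tangent space of
$\Omega^\lambda(F)$ at $x$ (see \cite{Bel-Horn}).

\begin{proposition}
\label{prop:near}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] If $T\in\Hom(x,y)$ has rank $j$, the pairs of flags with
$T\in T_\lambda(x_\bullet,y_\bullet)$ have codimension at least
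$g_\lambda(j)$.
\item[(ii)] If $\dist(x,x')=j$, then
$\Sigma^\lambda(x)\cap\Sigma^\lambda(x')$ has codimension at least
$|\lambda|+g_\lambda(j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose we are given flags $x_\bullet,y_\bullet$ and subspaces
$A\subset x\subset B$ with $\dim x/A=\dim B/x=j$. Let $I$ be the set of $t$ at
which the image of $x_t$ in $x/A$ grows. Let $J$ be the set of $c$ at which
$(B/x)\cap y_{e-c}$ shrinks. Both sets have $j$ elements, and the pairs
$(A,B)$ with given $I,J$ form a product of Schubert cells, of codimension
$\|I\|+\|J\|$.

(i) The group $\GL(x)\times\GL(y)$ is transitive on pairs of flags and on maps
of rank $j$. We may therefore fix the flags, and compute the codimension among
such maps. Take $A=\ker T$, and let $B/x$ be the image of $T$. Given $A$ and
$B$, the map $T$ is an isomorphism $x/A\to B/x$. Membership in
\eqref{eqn:tangent} forces $|\lambda\cap(I\times J)|$ of its matrix entries to
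vanish, in bases adapted to the induced flags. It also gives
$T(x_u)\subset y_{e-u}$, so $|I\cap[u]|\leq j-|J\cap[u]|$. Now apply
Lemma~\ref{lem:diagram}.

(ii) In the same way we fix $F$, and bound the codimension of the set $P$ of
pairs $(x,x')\in\Omega^\lambda(F)^2$ among all pairs at distance $j$. Take
$A=x\cap x'$ and $B=x+x'$, and use the flags induced by $F$. The point $x$
lies in the open cell of $\Omega^\mu(F)$ for some $\mu\supset\lambda$. The
flag $F$ also induces a flag in $B/A$. Let $\pi$ and $\pi'$ be the
codimensions of the Schubert cells of $\Gr(j,B/A)$ that contain $x/A$ and
$x'/A$. Choosing in turn $x$, then $(A,B)$, then $x'$, we see that the pairs
with given $\mu,I,J,\pi'$ have codimension at least
\begin{equation}
\label{eqn:stratum}
 |\mu|+\|I\|+\|J\|+\pi'\,.
\end{equation}
Exchanging $x$ and $x'$ preserves $P$. It is therefore enough to treat one
member of each exchanged pair.

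If $j\geq u$, we assume that $\pi'\geq\pi$. A box $(t,c)$ lies in $\mu$
exactly when, along $F$, the $t$th jump of $x$ comes before the $c$th last
jump of $y$. The jumps of $x/A$ and $B/x$ are those indexed by $I$ and $J$.
Hence $\pi=|\mu\cap(I\times J)|\geq|\lambda\cap(I\times J)|$, and
Lemma~\ref{lem:diagram}(i) applies to \eqref{eqn:stratum}.

If $j<u$, we assume that $\dim(x'\cap F_e)\geq u':=\dim(x\cap F_e)$. Note that
$u'\geq u$. We have
\[
 \dim(A\cap F_e)=u'-|I\cap[u']|\,,\qquad
 \dim(B\cap F_e)=u'+j-|J\cap[u']|\,.
\]
The sum of these is at least $\dim(x\cap F_e)+\dim(x'\cap F_e)\geq2u'$. Thus
$|I\cap[u]|+|J\cap[u]|\leq j$, and Lemma~\ref{lem:diagram}(ii) applies.
\end{proof}

\section{Tangent spaces}
\label{sec:tangent}

\subsection{Frames}

A \defn{frame} at $x\in X$ consists of vectors $v_1,\dots,v_a\in x$ and linear
forms $\psi_1,\dots,\psi_a\in x^\perp=(V/x)^*$. It determines the space
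\[
 T_\lambda(v,\psi):=\{T\in\Hom(x,V/x)\mid
 \psi_c(Tv_t)=0\text{ for all }(t,c)\in\lambda\}\,.
\]
If the vectors are independent and the forms are independent, this is the
space \eqref{eqn:tangent} for any flags with
$x_t=\langle v_1,\dots,v_t\rangle$ and
$y_{e-c}=\ker\psi_1\cap\dots\cap\ker\psi_c$ for $t,c\leq a$.

\begin{lemma}
\label{lem:lowrank}
For $\ell$ general frames at $x$, the intersection of the corresponding spaces
$T_{\lambda_1},\dots,T_{\lambda_\ell}$ contains no non-zero map of rank less
than $3Ra$.
\end{lemma}

\begin{proof}
Let $1\leq j<3Ra$. The maps of rank $j$ form a variety of dimension at most
$jn$. By Proposition~\ref{prop:near}(i) and \eqref{eqn:room}, each of them
imposes a condition of codimension at least
\[
 \sum_i g_{\lambda_i}(j)\geq\frac{jN}{24R^2a}>jn\,.\qedhere
\]
\end{proof}

When a single flag is in special position with respect to several subspaces,
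the frames it induces at those subspaces are not independent of each other. We
will work with a family of frames that can be realized simultaneously.

Let $s\leq R$, and let $x_1,\dots,x_s\in X$ be at pairwise distance at least
$3Ra$. Let $\calB$ be the set of tuples $(v^k,\psi^k)_{k\in[s]}$, where
$(v^k,\psi^k)$ is a frame at $x_k$, such that:
\begin{enumerate}
\item[(1)] for each $k$, the vectors $v^k_t$ are independent, and the vectors
$v^{k'}_t$ with $k'\neq k$ are independent modulo $x_k$;
\item[(2)] every $\psi^k_c$ vanishes on the span $U$ of all the vectors
$v^{k'}_t$.
\end{enumerate}
This is a vector bundle over the open subset of $\prod_k x_k^a$ defined by
(1).

\begin{lemma}
\label{lem:realize}
The variety $\calB$ is irreducible, and its projection to the space of frames
at $x_1$ is dominant. For a general point of $\calB$ there is a flag $F$ such
that, for every $k$, the point $x_k$ lies in the open cell of
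$\Omega^\lambda(F)$, with witness $v^k$ and tangent space
$T_\lambda(v^k,\psi^k)$.
\end{lemma}

\begin{proof}
Start with a general frame at $x_1$. Choose the remaining vectors $v^k_t$ one
at a time, in the subspace of $x_k$ on which $\psi^1_1,\dots,\psi^1_a$ vanish.
Modulo any other $x_{k'}$, this subspace has dimension at least $3Ra-a$, and
fewer than $Ra$ vectors have already been chosen. So (1) can be achieved.
Taking the remaining forms to be zero proves the first assertion.

Similarly, the image of $(x_k+U)^\perp$ in $x_{k'}^*$ has dimension at least
$2Ra$. Hence a general point of $\calB$ also satisfies the dual of (1): for
each $k$, the forms $\psi^k_c$ are independent, and the forms $\psi^{k'}_c$
with $k'\neq k$ have independent restrictions to $x_k$.

For such a point, define $U_0\subset U\subset K\subset K_0$ by
\[
 U_0:=\langle v^k_t-v^1_t\rangle_{k,t}\,,\qquad
 K:=\bigcap_{k,c}\ker\psi^k_c\,,\qquad
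 K_0:=\bigcap_{k,c}\ker(\psi^k_c-\psi^1_c)\,.
\]
The space $K/U$ has dimension $n-2sa$, and the image of each $x_k\cap K$ in it
has dimension $d-sa$. Let $G/U$ be a common complement to these images. Then
$\dim G=e$ and $G\cap x_k=\langle v^k_1,\dots,v^k_a\rangle$. Choose $F_{e-a}$
so that $F_{e-a}/U_0$ is a complement to $U/U_0$ in $G/U_0$. Choose $F_{e+a}$
so that $F_{e+a}/G$ is a complement to $K/G$ in $K_0/G$.

The classes of $v^k_1,\dots,v^k_a$ form a basis of $G/F_{e-a}$, and the
restrictions of $\psi^k_1,\dots,\psi^k_a$ form a basis of $(F_{e+a}/G)^*$.
Neither basis depends on $k$. It follows that
\[
 x_k\cap F_{e-a}=0\,,\qquad
 x_k\cap F_{e+a}=\langle v^k_1,\dots,v^k_a\rangle\,,\qquad
 x_k+F_{e+a}=V\,.
\]
Let $w_1,\dots,w_a\in F_{e+a}$ be dual to $\psi^1_1,\dots,\psi^1_a$. Shuffle
the lists $v^1_1,\dots,v^1_a$ and $w_a,\dots,w_1$ so that $v^1_t$ precedes
$w_c$ exactly when $(t,c)\in\lambda$. Adjoining the vectors to $F_{e-a}$ in
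this order defines the part of a flag between $F_{e-a}$ and $F_{e+a}$, which
we complete arbitrarily. For every $k$, the vector $v^k_t$ first appears in
$F_{e+t-\lambda^t}$. Moreover, for $c\leq a$, the subspace of codimension $c$
in the induced flag of $V/x_k$ is cut out by $\psi^k_1,\dots,\psi^k_c$. So $F$
has the required properties.
\end{proof}

\subsection{Maps of large rank}

\begin{lemma}
\label{lem:highrank}
Let $b\geq1$ satisfy $sb\leq R$ and $b^2\leq R$. For $k\in[s]$, let
$M_k\subset\Hom(x_k,V/x_k)$ be a subspace of dimension $b$ whose non-zero
elements have rank at least $3Ra$. Then the locus in $\calB$ where
$M_k\subset T_\lambda(v^k,\psi^k)$ for all $k$ has codimension at least
$sb|\lambda|$.
\end{lemma}

\begin{proof}
For each $k$, the vectors define a linear map
\[
 \Phi_k:\ M_k^{\oplus a}\oplus\CC^{(s-1)a}\longrightarrow V/x_k\,,\qquad
 \big((T_t),(z^{k'}_t)\big)\mapsto
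 \sum_t T_tv^k_t+\sum_{k'\neq k}\sum_t z^{k'}_tv^{k'}_t\,.
\]
Let $\nu_k:=\dim\ker\Phi_k$. We claim that the locus $\nu_k=\nu$ has
codimension at least $sa\nu$ in $\prod_{k'}x_{k'}^a$.

The source of $\Phi_k$ has one summand, of dimension at most $b$, for each of
the $sa$ vectors. Order these summands, and fix a possible kernel of dimension
$\nu$. At least $\nu/b$ summands occur as the last non-zero component of an
element of this kernel. Choose one such element for each. The equations saying
that $\Phi_k$ annihilates them are linear and block triangular in the vectors.
Each diagonal block is a non-zero element of $M_k$, or a non-zero multiple of
the natural map $x_{k'}\to V/x_k$, and so has rank at least $3Ra$. The kernel
varies in a Grassmannian of dimension at most $\nu(b+s)a$. The codimension is
therefore at least $\nu a(3R/b-b-s)\geq sa\nu$, as claimed.

Now fix vectors satisfying (1). Each $\psi^k_c$ ranges over the dual of
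$V/(x_k+U)$, and the map $M_k^{\oplus a}\to V/(x_k+U)$ has kernel of dimension
$\nu_k$. We require $\psi^k_c$ to annihilate $M_kv^k_t$ for every box $(t,c)$
in column $c$ of $\lambda$. This is $b$ linear equations per box, of which at
most $\nu_k$ per column are redundant. In the fibre of $\calB$, the locus
therefore has codimension at least $sb|\lambda|-sa\max_k\nu_k$. Together with
the claim, this proves the lemma.
\end{proof}

\section{Fixed points and transversality}
\label{sec:fixed}

\subsection{Fixed loci}

Let $H\subset\Gamma$ have order $h$, and let $z\subset V$ be an $H$-invariant
subspace. The fixed locus of $H$ in $\Gr(\dim z,V)$ is smooth at $z$, of
dimension
\begin{equation}
\label{eqn:fixeddim}
 \dim\Hom(z,V/z)^H=\frac1h\sum_{\gamma\in H}
 \overline{\tr(\gamma|z)}\,\tr(\gamma|V/z)\,.
\end{equation}
Here each term is computed with any lift of $\gamma$ of finite order, and it
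equals the trace of $\gamma$ on $\Hom(z,V/z)$.

\begin{lemma}
\label{lem:othergr}
If $\Gamma$ is balanced, then for every subgroup $H$ and every $d'$,
\[
 \dim\Gr(d',V)^H\leq\frac{d'(n-d')}h+\frac{rn}4\,.
\]
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ have order $m>1$. Lift it to a matrix with
$\gamma^m=1$, and let $n_1,\dots,n_m$ be the multiplicities of the $m$th roots
of unity as eigenvalues. Fix an eigenbasis. On averaging $\dim(T_xX)^\gamma$
over all $x$ spanned by $d$ of the basis vectors, we find
\[
 \frac{N}{n(n-1)}\sum_i n_i(n_i-1)\leq\frac Nm\,.
\]
Therefore
\[
 |\tr\gamma|^2\leq\sum_{k=1}^{m-1}|\tr\gamma^k|^2
 =m\sum_i n_i^2-n^2\leq(m-1)n\leq rn\,.
\]
Now use the inequality
$\mathrm{Re}(\bar\alpha\beta)\leq\frac14|\alpha+\beta|^2$ on each term of
\eqref{eqn:fixeddim} with $\gamma\neq1$.
\end{proof}

\begin{lemma}
\label{lem:nonempty}
Let $Y$ be a component of $X^H$ with $\dim Y\geq N/h$. For all flags
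$F^1,\dots,F^\ell$, the set $Z\cap Y$ is non-empty, of dimension at least
$\dim Y-N/h$.
\end{lemma}

\begin{proof}
Since $H$ fixes $Y$ pointwise, $Z\cap Y$ is the intersection of $Y$ with
$r/h$ Schubert varieties for each $\lambda_i$, of total codimension $N/h$. It
suffices to show that such an intersection is non-empty for \emph{arbitrary}
choices of these $r\ell/h$ flags. Non-emptiness is a closed condition, so it
is enough to find one choice for which the intersection is transverse at some
point.

Fix $x\in Y$ and a subspace $T'\subset T_xY$ of dimension $N/h$. Choose
$r\ell/h$ general frames at $x$. By Lemma~\ref{lem:lowrank}, the intersection
of the corresponding spaces $T_{\lambda_i}$ contains no non-zero map of rank
less than $3Ra$. By Lemma~\ref{lem:highrank} with $s=b=1$, a map of larger
rank lies in this intersection only on a locus of codimension at least
$N/h>\dim\PP(T')$. Hence the intersection meets $T'$ in zero. By
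Lemma~\ref{lem:realize}, each frame comes from a flag, and these flags give
transversality at $x$.
\end{proof}

\subsection{Solutions are far apart}

Put $D_0:=3R^2a$ and $D_1:=6R^3a$. The next result rules out, in particular,
solutions that are almost fixed by an element of $\Gamma$ without being fixed.

\begin{proposition}
\label{prop:apart}
If $\Gamma$ is balanced and the flags are general, then distinct points of $Z$
are at distance at least $D_0$.
\end{proposition}

\begin{proof}
Consider a pair $x,x'\in X$ with $0<\dist(x,x')<D_0$. Let $H$ be the group
generated by
\[
 \Theta:=\{\gamma\in\Gamma\mid\dist(x,\gamma x)<D_1\}\,,
\]
and let $h=|H|$. Among $x'$ and the points $\gamma x$ with $\gamma\in\Theta$,
let $x''$ be one that is farthest from $x$. Put $j:=\dist(x,x'')$, so that
$1\leq j<D_1$.

We first bound the dimension of the set of pairs with given $H$ and $j$. List
the elements of $H$ so that each one after the first is an earlier one
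multiplied on the right by an element of $\Theta$. Each translate of $x$ in
this list is within distance $j$ of an earlier one. So the $H$-invariant space
$\sum_{\gamma\in H}\gamma x$ has dimension $d+k$, with $k\leq(R-1)j$. Choose
this space, then $x$ inside it, then $x'$. By Lemma~\ref{lem:othergr}, the
dimension is at most the largest value of
\begin{equation}
\label{eqn:pairs}
 \frac{(d+k)(e-k)}h+\frac{Rn}4+dk+jn\ \leq\ \frac Nh+2Rjn\,.
\end{equation}

Next, fix such a pair, and let $x_1=x,x_2,\dots,x_s$ be the translates of $x$
by representatives of the $s=r/h$ left cosets of $H$. These are at pairwise
distance at least $D_1$. If $x,x'\in Z$, then each $F^i$ lies in
\begin{equation}
\label{eqn:extra}
 \Sigma^{\lambda_i}(x'')\cap\Sigma^{\lambda_i}(x_1)\cap\dots\cap
 \Sigma^{\lambda_i}(x_s)\,.
\end{equation}
We claim that \eqref{eqn:extra} has codimension at least
$s|\lambda_i|+g_{\lambda_i}(j)$.

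If $j\geq D_0$, then $x''\in Hx$. So $x'',x_1,\dots,x_s$ are translates of $x$
at pairwise distance at least $D_0$, and there are at most $r$ of them.
Proposition~\ref{prop:far} gives codimension at least $(s+1)|\lambda_i|$.

If $j<D_0$, take $A_1=x\cap x''$ and $A_k=x_k$ for $k\geq2$. These subspaces
satisfy the hypothesis of Proposition~\ref{prop:far}, because
$D_1-j\geq R(j+3Ra)$. By Lemma~\ref{lem:pairlocal} and
Proposition~\ref{prop:near}(ii), the intersection of the first two terms of
\eqref{eqn:extra} is a finite union of local conditions at $A_1$, each of
codimension at least $|\lambda_i|+g_{\lambda_i}(j)$. The claim follows in this
case too.

Since $\min(j,a)\geq j/(6R^3)$, the tuples of flags for which $x,x'\in Z$ have
codimension at least
\[
 \frac Nh+\frac{jN}{48R^4a}\ >\ \frac Nh+2Rjn
\]
in $\Fl^\ell$, by \eqref{eqn:room}. This exceeds \eqref{eqn:pairs}, so for
general flags there is no such pair in $Z$.
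\end{proof}

\subsection{Finiteness and reducedness}

For a component $Y$ of $X^H$, let $Y^\circ\subset Y$ be the open set of points
$x$ with $\dist(x,\gamma x)\geq D_0$ for all $\gamma\notin H$. Fix left coset
representatives $\gamma_1=1,\gamma_2,\dots,\gamma_s$ of $H$, and write
$x_k:=\gamma_kx$. A point $x\in Y$ lies in $Z$ if and only if
$F^i\in\bigcap_k\Sigma^{\lambda_i}(x_k)$ for all $i$. Let
\[
 J_Y\subset Y^\circ\times\Fl^\ell
\]
be the set of tuples $(x,F^1,\dots,F^\ell)$ for which this holds and, for each
$i$, the $s$ witnesses of $F^i$ can be chosen jointly independent.

\begin{lemma}
\label{lem:incidence}
Suppose $Y^\circ$ is non-empty. Then $J_Y$ is irreducible, of dimension at
most $\dim\Fl^\ell+\dim Y-N/h$. The tuples outside $J_Y$ with
$x\in Z\cap Y^\circ$ form a set of dimension less than this bound.
\end{lemma}

\begin{proof}
The dimension bounds follow from Proposition~\ref{prop:far}, applied over each
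point of $Y^\circ$. The choices of $x$ together with independent witnesses
form an open subset of a vector bundle over $Y^\circ$. As in
Lemma~\ref{lem:linear}, the bases of $V^*$ defining suitable flags form an
open subset of a vector bundle over that. The set $J_Y$ is its image.
\end{proof}

For an irreducible representation $\rho$ of $H$, let $m_\rho$ be its
multiplicity in $T_xX$, which is the same for all $x\in Y$.

\begin{lemma}
\label{lem:isotypic}
Suppose $Y^\circ$ is non-empty. At a general point of $J_Y$, the subspace $x$
lies in the open cell of every Schubert variety in \eqref{eqn:Z}, and the
Zariski tangent space $T_xZ$ contains no irreducible representation $\rho$
with $m_\rho\leq\frac Nh\dim\rho$.
\end{lemma}

\begin{proof}
These conditions define an open subset of $J_Y$, so it suffices to find one
point satisfying them. Fix $x\in Y^\circ$, and form the variety $\calB$ for
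$x_1,\dots,x_s$. Take a general point of $\calB^\ell$, and apply
Lemma~\ref{lem:realize} to its $i$th component with the partition $\lambda_i$.
This produces flags $F^i$ that give a point of $J_Y$ at which $x$ lies in all
the open cells.

Suppose $M\subset T_xZ$ is an $H$-submodule isomorphic to $\rho$. Then
$\gamma_kM$ is tangent to $\Omega^{\lambda_i}(F^i)$ at $x_k$, for all $i$ and
$k$. The frames at $x_1$ are general, by Lemma~\ref{lem:realize}. So
Lemma~\ref{lem:lowrank} shows that all non-zero elements of $M$ have rank at
least $3Ra$.

Put $b=\dim\rho$. Since $b^2\leq h$ and $sh=r$, Lemma~\ref{lem:highrank}
applies to the spaces $\gamma_kM$. It shows that any given submodule with this
rank property is tangent to all of the varieties only on a locus of
codimension at least $sb\sum_i|\lambda_i|=bN/h$ in $\calB^\ell$. The
submodules of $T_xX$ isomorphic to $\rho$ form a projective space of dimension
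$m_\rho-1$. If $m_\rho\leq bN/h$, none of them occurs at a general point of
$\calB^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is not balanced, then $Z$ is infinite by
Lemma~\ref{lem:nonempty}. Suppose that $\Gamma$ is balanced. By
Proposition~\ref{prop:apart}, each $x\in Z$ with stabilizer $H$ lies in
$Y^\circ$, for some component $Y$ of $X^H$. There are finitely many pairs
$(H,Y)$, and $\dim Y\leq N/h$ for each. Lemma~\ref{lem:incidence} therefore
shows that, for general flags, $Z\cap Y^\circ$ is finite, and is empty unless
$Y$ is full. This proves (i).

A proper closed subset of $J_Y$ has dimension less than $\dim\Fl^\ell$. Hence
for general flags, the conclusion of Lemma~\ref{lem:isotypic} holds at
\emph{every} point of $Z\cap Y^\circ$. The trivial representation has
multiplicity $\dim Y=N/h$, so $(T_xZ)^H=0$, and $Z\cap Y$ is reduced at $x$.
If $Y$ is free, then $m_\rho=\frac Nh\dim\rho$ for all $\rho$, so $T_xZ=0$.
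Conversely, if $T_xZ=0$, the map
\[
 T_xX\longrightarrow\bigoplus_{i,\gamma}
 T_xX\big/\,T_x\Omega^{\lambda_i}(\gamma F^i)
\]
is an injection between $H$-modules of dimension $N$. Since $H$ permutes the
summands freely, $T_xX$ is a free module. This proves (ii).

The sufficiency in (iii) follows from (i) and (ii). For the necessity, suppose
$Z$ is finite and reduced, and let $Y$ be a full component of $X^H$. By
Lemma~\ref{lem:nonempty} there is a point $x\in Z\cap Y$. By (ii), $T_xX$ is
free over the stabilizer of $x$, and hence over its subgroup $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traceless}]
If $x\in X^H$ and $\gamma\in H$ is not the identity, then
$\tr(\gamma|V/x)=-\tr(\gamma|x)$. The trace of $\gamma$ on $T_xX$ is therefore
$-|\tr(\gamma|x)|^2$. By \eqref{eqn:fixeddim}, the component of $x$ has
dimension at most $N/h$. Equality holds exactly when all of these traces
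vanish, and then $T_xX$ is free. Now apply Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{Two examples}

The first example shows that the two obstructions are distinct.

\begin{example}
Let $\Gamma$ be cyclic of order $5$, and let $d$ and $e$ be multiples of $5$.
Give the five characters of $\Gamma$ multiplicities $\frac n5+\epsilon_i$ in
$V$, where $\epsilon=(1,1,0,-1,-1)$. An invariant subspace $x$ with
multiplicities $\frac d5+\delta_i$ lies on a component of dimension
\[
 \frac N5+\sum_i\delta_i(\epsilon_i-\delta_i)\leq\frac N5\,.
\]
So $\Gamma$ is balanced. The component with $\delta=(1,0,0,-1,0)$ is full. It
is not free, since a generator has non-zero trace on both $x$ and $V/x$. Under
\eqref{eqn:range}, the general symmetric intersection is thus finite but not
reduced.
\end{example}

The second shows that the size of the partitions has to be restricted.

\begin{example}
\label{ex:klein}
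Let $\Gamma$ be the Klein four-group, let $d=e=4k+2$, and let $V$ be free.
Take $k$ copies of the partition $(e)$, $k$ copies of $(1,1)$, and one copy of
$(1)$. The first $k$ orbits of conditions say that $x$ contains a free
submodule $x_-$ of dimension $d-2$. Given this, each condition $(1,1)$
confines $x$ to a hyperplane, and together they say that $x\subset x_+$, where
$x_+/x_-\cong\CC\Gamma$. The last orbit cuts the fourfold $\Gr(2,x_+/x_-)$ by
the four translates of a hyperplane in Pl\"ucker space. Only three distinct
characters occur in $\bigwedge^2\CC\Gamma$, so these four hyperplanes are
linearly dependent. Hence $Z$ is infinite.
\end{example}

\section{The action on the solutions}
\label{sec:action}

Throughout this section, the flags are general and $Z$ is finite and reduced.

\subsection{Counting fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:main}(ii), the tangent space at each point of $Z^H$ is
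free over the stabilizer of that point, hence over $H$. So $Z^H$ lies in the
union of the full components of $X^H$. Let $Y$ be one of them. As a scheme,
$Z\cap Y$ is the intersection of $Y$ with $r/h$ Schubert varieties for each
$\lambda_i$. It is reduced, being a subscheme of $Z$, and it lies in the open
cells. The intersection is therefore transverse, and
\[
 |Z\cap Y|=\int_Y\ \prod_{i=1}^\ell[\Omega^{\lambda_i}]^{r/h}\,.
\]
The class $[\Omega^\lambda]$ is the Schur polynomial $s_\lambda$ in the Chern
roots of the dual tautological bundle. On the product \eqref{eqn:component},
that bundle is a direct sum containing $\dim\rho$ copies of the dual
tautological bundle of $\Gr(d_\rho,V_\rho)$, for each $\rho$. Integration over
$Y$ extracts the coefficient of $\prod_\rho s_{\square_\rho}$, which is
$c(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tableaux}]
Theorem~\ref{thm:traceless} applies with $a=1$, so $Z$ consists of
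$|\SYT(e^d)|$ reduced points. The proof of that theorem shows that $x$ lies on
a full component of $X^H$ exactly when $x$ is a free $\CC H$-module. Since $h$
divides $d$, there is exactly one such component. It has
$d_\rho=\frac dh\dim\rho$ and $\dim V_\rho=\frac nh\dim\rho$. The formula now
follows from Theorem~\ref{thm:count} and \eqref{eqn:hook}.
\end{proof}

\subsection{Invariant tensors}

Belkale \cite{Bel-inv} showed how to attach an invariant tensor to each point
of a transverse Schubert intersection. We recall his construction, in order to
see that it applies to our flags and respects the symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $P$ be the product of copies of the flag variety of $E$, indexed by the
pairs $(i,\gamma)$. On the flag variety of $E$, let $\calL_\lambda$ be the
line bundle with fibre $\bigotimes_t(E_t/E_{t-1})^{\otimes-\lambda^t}$. By the
Borel--Weil theorem, $W$ is the space of $\SL(E)$-invariant sections of the
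exterior product $\calL$ of the bundles $\calL_{\lambda_i}$ on $P$.

Let $x\in Z$. The flags $\gamma F^i$ induce flags $y^{i,\gamma}_\bullet$ on
$y=V/x$. At a point $(E^{i,\gamma}_\bullet)$ of $P$, consider the map
\[
 \Hom(E,y)\longrightarrow\bigoplus_{i,\gamma}\Hom(E,y)\big/\,
 T_{\lambda_i}(E^{i,\gamma}_\bullet,y^{i,\gamma}_\bullet)
\]
between spaces of dimension $N$. Its determinant is an invariant section
$\theta_x$ of $\calL$, well defined up to a scalar.

Each $x'\in Z$ carries induced flags, and so gives a point of $P$ once $x'$ is
identified with $E$. If $x'=x$, the kernel of the map at this point is
$T_xZ=0$. If $x'\neq x$, the kernel contains the non-zero natural map
$x'\to V/x$. Hence the sections $\theta_x$ are linearly independent. They form
a basis, since $|Z|$ and $\dim W$ are the same Littlewood--Richardson number.
A lift of $\eta\in\Gamma$ induces an isomorphism $V/x\to V/\eta x$ that
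carries the flag with index $(i,\gamma)$ to the flag with index
$(i,\eta\gamma)$. Thus $\eta\theta_x\in\CC\,\theta_{\eta x}$.

Now suppose that $V$ is free and $r$ divides $e$. It suffices to show that
$\eta\theta_x=\theta_x$ whenever $\eta x=x$. Take $E=x$. The group $\GL(E)$
acts on $W$ by $\det^{-e}$, so the linear map $\eta|_x$ acts trivially on $W$.
Combine this linear map with the permutation of the factors by $\eta$. The
result is an automorphism of $(P,\calL)$ that fixes the point given by the
induced flags on $x$. The fibre of $\calL$ at this point is a tensor product
of lines, which the group $\langle\eta\rangle$ permutes freely. The tensor
product of an orbit of vectors is invariant, so the action on the fibre is
trivial. Since $\theta_x$ does not vanish at this point, its eigenvalue is $1$.
\end{proof}

\subsection{Monodromy}

\begin{proof}[Proof of Theorem~\ref{thm:monodromy}]
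Take $R=qr$, and fix types $(H_1,Y_1),\dots,(H_q,Y_q)$. By
Proposition~\ref{prop:apart}, each $q$-tuple under consideration lies in the
open subset $O\subset Y_1^\circ\times\dots\times Y_q^\circ$ where translates
of different entries are at distance at least $D_0$. There are at most $R$
translates in all, so Proposition~\ref{prop:far} applies to them
simultaneously.

We now argue as in Lemma~\ref{lem:incidence}. Consider the points of
$O\times\Fl^\ell$ at which all $q$ entries lie in $Z$. Those at which every
flag has jointly independent witnesses form an irreducible set, of dimension
at most
\[
 \dim\Fl^\ell+\sum_{m=1}^q\big(\dim Y_m-N/|H_m|\big)\leq\dim\Fl^\ell\,.
\]
The others form a set of dimension less than $\dim\Fl^\ell$. Over a dense open
subset of $\Fl^\ell$, the tuples under consideration therefore form an
irreducible covering space, if there are any. This is the asserted
transitivity.

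The same argument applies to shorter tuples. Hence, if $q\geq6$, the action on
the orbits of a given type is $6$-transitive, or else is the full symmetric
group on fewer than six objects. By the classification of finite simple
groups, a $6$-transitive permutation group is alternating or symmetric
\cite{Cam}.
\end{proof}

\end{document}
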